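\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{note}[remark]{Notations}

\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\title[Tube domains over zonoids]{The Bergman kernel of tube domains over zonoids and B\l ocki's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
B\l ocki conjectured that the Bergman kernel of the tube over a symmetric convex body $K\subset\R^n$ is at least $(\pi/4)^n|K|^{-2}$ at the origin. In high dimension the best known bounds have a constant close to $0.62$ in place of $\pi/4=0.785\ldots$. We obtain the constant $1/\sqrt2=0.707\ldots$ for all zonoids. The proof combines the optimal $L^2$ extension from a point with an uncertainty principle for determinants. We also show that the standard estimate by the Kobayashi indicatrix cannot give a constant above $2/\pi$ for general bodies. The conjecture itself remains open, even for zonoids.
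\end{abstract}

\maketitle

\section{Introduction}

The optimal form of the Ohsawa--Takegoshi extension theorem (\cite{Blo13}, \cite{GZ15}, \cite{BL16}) gives sharp lower bounds for Bergman kernels. Since Nazarov's proof \cite{Naz12} of the Bourgain--Milman inequality, such bounds have also been studied in convex geometry.

Let $K\subset\R^n$ be a convex body with $K=-K$, and let $T_K:=\operatorname{int}K+i\R^n$ be the tube over it. We write $|\cdot|$ for Lebesgue measure, in any dimension, and
$$B(K):=\sup\Big\{|F(0)|^2 \ :\ F\in\mathcal O(T_K),\ \int_{T_K}|F|^2\leq 1\Big\}$$
for the Bergman kernel of $T_K$ at the origin. B\l ocki \cite{Blo14} conjectured that
\begin{equation}\label{conj}
B(K)\geq\Big(\frac{\pi}{4}\Big)^n\frac{1}{|K|^2}.
\end{equation}
Equality holds for the cube.

\medskip

This article concerns \eqref{conj} for zonoids, that is, for limits of finite Minkowski sums of segments. All zonoids below are centered at $0$ and have non-empty interior. We do not prove \eqref{conj} for this class. We prove it up to a factor $\kappa^{n-1}$, where
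$$\kappa:=\frac{\pi}{2\sqrt2}=1.1107\ldots$$

\begin{thm}\label{zonoid}
Let $Z\subset\R^n$ be a zonoid. Then
$$B(Z)\ \geq\ \frac{\pi}{4}\Big(\frac1{\sqrt2}\Big)^{n-1}\frac1{|Z|^2}\ =\ \frac{1}{\kappa^{n-1}}\Big(\frac{\pi}{4}\Big)^n\frac1{|Z|^2}.$$
\end{thm}

When there are few segments, the loss does not depend on the dimension.

\begin{thm}\label{zonotope}
Let $Z\subset\R^n$ be a sum of at most $n+r$ segments, where $1\leq r\leq n$. Then
$$B(Z)\geq\frac{1}{\kappa^{r-1}}\Big(\frac{\pi}{4}\Big)^n\frac1{|Z|^2}.$$
\end{thm}

Both theorems come from one volume estimate, for which we need some notation.

\begin{note}
Let $\Delta\subset\C$ be the unit disc. If $\Omega\subset\C^n$ is a convex domain containing $0$, its Kobayashi indicatrix at $0$ is the convex set
$$I(\Omega):=\{f'(0)\ :\ f:\Delta\to\Omega\text{ holomorphic},\ f(0)=0\}.$$
We write $h_K$ for the support function of a convex body $K$. A finite positive measure $\mu$ with compact support in $\R^d$ \emph{generates} the zonoid $Z\subset\R^d$ if
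\begin{equation}\label{support}
h_Z(\xi)=\frac12\int|\langle a,\xi\rangle|\,d\mu(a)\qquad\text{for every }\xi\in\R^d.
\end{equation}
For instance, $\sum_j\delta_{a_j}$ generates $\sum_j[-a_j/2,a_j/2]$. Every zonoid has a generating measure, and for any such measure we have the classical formula (cf. \cite[Section 5.3]{Sch14})
\begin{equation}\label{volume}
|Z|=\frac1{d!}\int|\det(a_1,\dots,a_d)|\,d\mu(a_1)\cdots d\mu(a_d).
\end{equation}
\end{note}

Our main result is the following.

\begin{thm}\label{main}
Let $Z\subset\R^n$ be a zonoid and let $1\leq r\leq n$. If $r<n$, we assume that $Z$ is a sum of at most $n+r$ segments. Then
\begin{equation}\label{mainestimate}
|I(T_Z)|\leq\kappa^{r-1}\Big(\frac4\pi\Big)^n|Z|^2.
\end{equation}
In particular, $|I(T_Z)|\leq 2^{n/2}|Z|^2$ for every zonoid $Z\subset\R^n$.
\end{thm}

\begin{remark}
The hypothesis that $Z$ is a zonoid cannot be dropped. We show in Proposition \ref{cross} that the cross-polytopes $K_n\subset\R^n$ satisfy
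$$|I(T_{K_n})|\geq\Big(\frac\pi2-o(1)\Big)^n|K_n|^2,$$
and $\pi/2>\sqrt2$.
\end{remark}

\medskip

Let us compare these statements with earlier work. Nazarov \cite{Naz12} proved that $B(K)\geq C^{-n}|K|^{-2}$ for every symmetric convex body, with $C=16/\pi^2=1.621\ldots$. Berndtsson \cite{Ber20} lowered $C$ slightly, to about $1.60$. The conjecture asks for $C=4/\pi=1.273\ldots$, and Theorem \ref{zonoid} gives $C=\sqrt2=1.414\ldots$ for zonoids. Mastrantonis and Rubinstein extended Nazarov's argument to non-symmetric bodies \cite{MR22}, and proved \eqref{conj} for $n=2$ \cite{MR24}.

The closest work is that of B\l ocki \cite{Blo14}. He recovered Nazarov's constant from the following optimal estimate for the $L^2$ extension from a point (see \cite{BZ15} for pseudoconvex domains).

\begin{thm}[\cite{Blo14}]\label{blocki}
Let $\Omega\subset\C^n$ be a bounded convex domain containing $0$. Then there exists $F\in\mathcal O(\Omega)$ such that $F(0)=1$ and
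$$\int_\Omega|F|^2\leq|I(\Omega)|.$$
\end{thm}

\noindent He combined it with the inclusion $I(T_K)\subset\frac4\pi(K+iK)$. We keep Theorem \ref{blocki} and replace this inclusion by Theorem \ref{main}.

Our proof places $I(T_Z)$ inside the tensor product of $Z$ with a disc (cf. \cite{BBLM22} for this operation on zonoids). The volume of that body is the mean absolute value of a determinant of size $2n$. We show that the Laplace expansion of this determinant cannot be concentrated on few terms, so its terms must partly cancel. The argument for non-concentration is the one behind the discrete uncertainty principles of \cite{MU88} and \cite{DS89}.

\begin{remark}
Mahler's inequality $n!\,|K||K^\circ|\geq4^n$ is due to Reisner \cite{Rei86} for zonoids, and a proof for all symmetric bodies is given in the preprint \cite{OAI26}. Its direct consequence for the Bergman kernel is much weaker than the bounds above. Indeed, the Paley--Wiener formula used in \cite{Naz12} gives
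$$B(K)=\frac1{(2\pi)^n}\int_{\R^n}\Big(\int_Ke^{2\langle x,y\rangle}dx\Big)^{-1}dy\ \geq\ \frac{n!\,|K^\circ|}{(4\pi)^n|K|},$$
which leads only to $C=\pi$.
\end{remark}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We first fix some notation. We identify $\C^n$ with $\R^n\times\R^n$. For $a\in\R^n$ and $\theta\in\R$, set
$$v(a,\theta):=(a\cos\theta,\ a\sin\theta)\in\R^{2n}.$$
Given $\mathbf a=(a_1,\dots,a_{2n})\in(\R^n)^{2n}$, set
$$D_{\mathbf a}(\theta_1,\dots,\theta_{2n}):=\det\big(v(a_1,\theta_1),\dots,v(a_{2n},\theta_{2n})\big).$$
The letter $S$ always denotes a subset of $\{1,\dots,2n\}$ with $n$ elements, and we put
$$p_S(\mathbf a):=\big|\det(a_j)_{j\in S}\big|\cdot\big|\det(a_j)_{j\notin S}\big|,\qquad P(\mathbf a):=\sum_Sp_S(\mathbf a).$$
Finally, $\E$ denotes the mean value over $(\theta_1,\dots,\theta_{2n})\in[0,2\pi]^{2n}$.

Let $\mu$ generate $Z$. If $r<n$, we choose $\mu$ supported on at most $n+r$ points. There are three steps.

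\medskip

\textbf{Step 1: A zonoid containing the indicatrix}

Let $\widehat Z\subset\R^{2n}$ be the zonoid generated by the image, under $v$, of the measure $\mu\otimes\frac{d\theta}{\pi}$ on $\R^n\times[0,2\pi]$. By \eqref{support},
\begin{equation}\label{hat}
h_{\widehat Z}(\xi,\eta)=\frac1\pi\int_0^{2\pi}h_Z(\xi\cos\theta+\eta\sin\theta)\,d\theta.
\end{equation}
We show that
\begin{equation}\label{inclusion}
I(T_Z)\subset\widehat Z.
\end{equation}

Let $f:\Delta\to T_Z$ be holomorphic, and write $f'(0)=x+iy$. For $0<t<1$, the Taylor expansion of $f$ gives
$$t\,f'(0)=\frac1\pi\int_0^{2\pi}e^{i\theta}\re f(te^{-i\theta})\,d\theta.$$
Since $\re f$ takes its values in $Z$, for all $\xi,\eta\in\R^n$ we get
$$t\big(\langle x,\xi\rangle+\langle y,\eta\rangle\big)
=\frac1\pi\int_0^{2\pi}\big\langle\re f(te^{-i\theta}),\ \xi\cos\theta+\eta\sin\theta\big\rangle\,d\theta
\leq h_{\widehat Z}(\xi,\eta),$$
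by \eqref{hat}. Letting $t\to1$ proves \eqref{inclusion}.

\medskip

\textbf{Step 2: Reduction to a determinant inequality}

The measure $d\theta/\pi$ has mass $2$. Hence \eqref{volume}, in dimension $2n$, reads
\begin{equation}\label{volhat}
|\widehat Z|=\frac1{(2n)!}\int4^n\,\E|D_{\mathbf a}|\ d\mu^{\otimes2n}(\mathbf a).
\end{equation}
In dimension $n$, the same formula gives $\int p_S\,d\mu^{\otimes2n}=(n!\,|Z|)^2$ for each of the $\binom{2n}{n}$ sets $S$. Therefore
\begin{equation}\label{volsquare}
|Z|^2=\frac1{(2n)!}\int P(\mathbf a)\ d\mu^{\otimes2n}(\mathbf a).
\end{equation}
We compare the two integrands pointwise.

\smallskip

\emph{Claim:} Let $0\leq k\leq n-1$. Suppose that there are $k$ disjoint pairs of indices $\{i,j\}$ with $a_i=a_j$. Then
\begin{equation}\label{claim}
4^n\,\E|D_{\mathbf a}|\leq\kappa^{\,n-k-1}\Big(\frac4\pi\Big)^nP(\mathbf a).
\end{equation}

\smallskip

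\noindent The claim is Lemma \ref{determinant} below. We assume it for the moment.

\medskip

\textbf{Step 3: Conclusion}

We check that
\begin{equation}\label{pointwise}
4^n\,\E|D_{\mathbf a}|\leq\kappa^{\,r-1}\Big(\frac4\pi\Big)^nP(\mathbf a)
\end{equation}
whenever all the $a_j$ lie in the support of $\mu$. If $r=n$, this is the claim with $k=0$.

Let $r<n$. If some vector occurs three times in $\mathbf a$, then three columns of the determinant lie in a subspace of dimension at most $2$. Thus $D_{\mathbf a}\equiv0$ and \eqref{pointwise} holds. Otherwise the $2n$ vectors take at most $n+r$ values, each at most twice. At least $n-r$ values then occur twice, and \eqref{pointwise} is the claim with $k=n-r$.

Integrating \eqref{pointwise} and using \eqref{inclusion}, \eqref{volhat} and \eqref{volsquare}, we obtain \eqref{mainestimate}. The last assertion of the theorem follows from $4\kappa/\pi=\sqrt2$ and $\kappa>1$.
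\end{proof}

It remains to prove the determinant inequality.

\begin{lemma}\label{determinant}
The claim in Step 2 holds.
\end{lemma}

\begin{proof}
\emph{Step 1: No term of the Laplace expansion is large}

Expanding along the first $n$ rows, we have
\begin{equation}\label{laplace}
D_{\mathbf a}(\theta)=\sum_S\varepsilon_S\,p_S(\mathbf a)\prod_{j\in S}\cos\theta_j\prod_{j\notin S}\sin\theta_j,
\end{equation}
with signs $\varepsilon_S=\pm1$ independent of $\theta$. Adding the same number $\varphi$ to all the $\theta_j$ multiplies every column, seen in $\C^n$, by $e^{i\varphi}$. This map has real determinant $1$, so
\begin{equation}\label{rotation}
D_{\mathbf a}(\theta_1+\varphi,\dots,\theta_{2n}+\varphi)=D_{\mathbf a}(\theta_1,\dots,\theta_{2n}).
\end{equation}

Fix $S$. Take $\theta_j=0$ for $j\in S$ and $\theta_j=\pi/2$ for $j\notin S$, and take $\varphi=\pi/4$. By \eqref{laplace}, the right hand side of \eqref{rotation} equals $\pm p_S(\mathbf a)$. On the left hand side every sine and every cosine has absolute value $2^{-1/2}$, so each trigonometric product in \eqref{laplace} has absolute value $2^{-n}$. Hence
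$$p_S(\mathbf a)\leq2^{-n}P(\mathbf a)\qquad\text{for every }S.$$
Multiplying by $p_S(\mathbf a)$ and summing over $S$, we obtain
\begin{equation}\label{uncertainty}
\sum_Sp_S(\mathbf a)^2\leq2^{-n}P(\mathbf a)^2.
\end{equation}

\medskip

\emph{Step 2: The case $k=0$}

The trigonometric products in \eqref{laplace} are pairwise orthogonal, and each has mean square $4^{-n}$. By \eqref{uncertainty},
\begin{equation}\label{l2}
\E D_{\mathbf a}^2=4^{-n}\sum_Sp_S(\mathbf a)^2\leq8^{-n}P(\mathbf a)^2.
\end{equation}
Write $D_{\mathbf a}=U\cos\theta_1+V\sin\theta_1$, where $U$ and $V$ are real and independent of $\theta_1$. We average first over $\theta_1$ and then apply the Cauchy--Schwarz inequality:
\begin{equation}\label{l1}
\E|D_{\mathbf a}|=\frac2\pi\,\E\sqrt{U^2+V^2}\leq\frac2\pi\big(\E(U^2+V^2)\big)^{1/2}=\frac1\kappa\big(\E D_{\mathbf a}^2\big)^{1/2}.
\end{equation}
From \eqref{l2} and \eqref{l1} we get
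$$4^n\,\E|D_{\mathbf a}|\leq\frac{2^{n/2}}{\kappa}P(\mathbf a)=\kappa^{n-1}\Big(\frac4\pi\Big)^nP(\mathbf a).$$
This is \eqref{claim} for $k=0$, in every dimension.

\medskip

\emph{Step 3: Removing a repeated vector}

We argue by induction on $k$. Let $k\geq1$, so that $n\geq2$. Both $\E|D_{\mathbf a}|$ and $P(\mathbf a)$ are unchanged if we permute the $a_j$, or apply the same orthogonal map to all of them. We may therefore assume that $\{1,2\}$ is one of the $k$ pairs and that $a_1=a_2=te_1$, where $t\geq0$ and $e_1$ is the first basis vector.

Let $\mathbf a'\in(\R^{n-1})^{2n-2}$ be obtained from $(a_3,\dots,a_{2n})$ by deleting the first coordinate of each vector. It has $k-1$ disjoint pairs of equal vectors.

The first two columns of the determinant $D_{\mathbf a}$ vanish outside rows $1$ and $n+1$. Thus
$$|D_{\mathbf a}(\theta)|=t^2\,|\sin(\theta_2-\theta_1)|\cdot|D_{\mathbf a'}(\theta_3,\dots,\theta_{2n})|,$$
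and so
\begin{equation}\label{reduceD}
4^n\,\E|D_{\mathbf a}|=\frac{8t^2}{\pi}\cdot4^{n-1}\,\E|D_{\mathbf a'}|.
\end{equation}
On the other hand, $p_S(\mathbf a)=0$ unless $S$ contains exactly one of the indices $1,2$. In that case $p_S(\mathbf a)=t^2p_{S\setminus\{1,2\}}(\mathbf a')$. Hence
\begin{equation}\label{reduceP}
P(\mathbf a)=2t^2P(\mathbf a').
\end{equation}
By \eqref{reduceD}, the induction hypothesis and \eqref{reduceP},
$$4^n\,\E|D_{\mathbf a}|\leq\frac{8t^2}{\pi}\,\kappa^{\,n-k-1}\Big(\frac4\pi\Big)^{n-1}P(\mathbf a')=\kappa^{\,n-k-1}\Big(\frac4\pi\Big)^nP(\mathbf a).$$
This completes the induction.
\end{proof}

\begin{remark}
Inequality \eqref{uncertainty} is sharp: it is an equality for $\mathbf a=(e_1,e_1,\dots,e_n,e_n)$. For this configuration, the only loss in Step 2 is the Cauchy--Schwarz inequality \eqref{l1}. We do not know whether \eqref{claim} holds without the power of $\kappa$. If it does, then \eqref{conj} holds for all zonoids.
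\end{remark}

\section{Applications}

\subsection{Lower bounds for the Bergman kernel}

\begin{proof}[Proof of Theorems \ref{zonoid} and \ref{zonotope}]
Let $Z$ and $r$ be as in Theorem \ref{main}. Then $|I(T_Z)|$ is finite. By Theorem \ref{blocki} and an exhaustion argument (cf. the appendix), there exists $F\in\mathcal O(T_Z)$ such that $F(0)=1$ and
$$\int_{T_Z}|F|^2\leq|I(T_Z)|\leq\kappa^{r-1}\Big(\frac4\pi\Big)^n|Z|^2.$$
By the definition of $B(Z)$, it follows that
$$B(Z)\geq\frac1{\kappa^{r-1}}\Big(\frac\pi4\Big)^n\frac1{|Z|^2}.$$
This proves Theorem \ref{zonotope}. The case $r=n$, in which $Z$ is an arbitrary zonoid, is Theorem \ref{zonoid}.
\end{proof}

\subsection{Comparison with general symmetric bodies}

The inequality $B(K)\geq1/|I(T_K)|$ is an equality for the cube. One might therefore try to prove \eqref{conj} by showing that the cube maximizes $|I(T_K)|/|K|^2$ among all symmetric bodies. This fails in high dimension, by an exponential factor.

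\begin{prop}\label{cross}
Let $K_n:=\{x\in\R^n:\sum_j|x_j|\leq1\}$. Then
$$\liminf_{n\to\infty}\Big(\frac{|I(T_{K_n})|}{|K_n|^2}\Big)^{1/n}\geq\frac\pi2.$$
\end{prop}

\begin{proof}
Fix $0<t<1$ and $\epsilon>0$. The function $q(\lambda):=\frac{1+t\lambda}{1-t\lambda}$ has positive real part on $\Delta$. Set $g(\lambda):=\frac12\big(q(\lambda)-q(-\lambda)\big)$. Then $g(0)=0$, $g'(0)=2t$, and on $\Delta$ we have
\begin{equation}\label{poisson}
|\re g(\lambda)|\leq\frac12\re\big(q(\lambda)+q(-\lambda)\big)=1+2\re\sum_{k\geq1}(t\lambda)^{2k}.
\end{equation}

Let $G_n:=\{z\in\C^n:\sum_j|z_j|<1\}$. For $z\in G_n$, write $z_j=\rho_je^{i\varphi_j}$ and set
$$R(z):=2\sum_{k\geq1}t^{2k}\Big|\sum_{j=1}^n\rho_je^{2ik\varphi_j}\Big|,\qquad
f_z(\lambda):=\frac1{1+\epsilon}\big(\rho_j\,g(e^{i\varphi_j}\lambda)\big)_{1\leq j\leq n}.$$
By \eqref{poisson}, the $\ell^1$ norm of $\re f_z(\lambda)$ is less than $(1+R(z))/(1+\epsilon)$. If $R(z)\leq\epsilon$, then $f_z$ maps $\Delta$ into $T_{K_n}$, and so
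\begin{equation}\label{member}
\frac{2t}{1+\epsilon}\,z=f_z'(0)\in I(T_{K_n}).
\end{equation}

Now let $z$ be uniformly distributed in $G_n$. The angles $\varphi_j$ are uniform, and they are independent of each other and of the $\rho_j$. The vector $(\rho_1,\dots,\rho_n)$ has density proportional to $\prod_j\rho_j$ on the standard simplex. Hence, for every $k\geq1$,
$$\frac1{|G_n|}\int_{G_n}\Big|\sum_j\rho_je^{2ik\varphi_j}\Big|^2=\frac1{|G_n|}\int_{G_n}\sum_j\rho_j^2=\frac{6n}{(2n+1)(2n+2)}\leq\frac3{2n}.$$
The mean of $R$ over $G_n$ is therefore at most $\frac{2t^2}{1-t^2}\sqrt{\frac3{2n}}$. By Markov's inequality, $R\leq\epsilon$ on at least half of $G_n$ when $n$ is large.

We have $|G_n|=(2\pi)^n/(2n)!$ and $|K_n|=2^n/n!$. Using \eqref{member} and $\binom{2n}{n}\leq4^n$, we obtain, for large $n$,
$$\frac{|I(T_{K_n})|}{|K_n|^2}\geq\frac12\Big(\frac{t}{1+\epsilon}\Big)^{2n}\frac{(2\pi)^n}{\binom{2n}{n}}\geq\frac12\Big(\frac{t}{1+\epsilon}\Big)^{2n}\Big(\frac\pi2\Big)^n.$$
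We take $n$-th roots and let $n\to\infty$, and then let $t\to1$ and $\epsilon\to0$.
\end{proof}

Thus no estimate of the indicatrix, inserted into Theorem \ref{blocki}, can prove $B(K)\geq C^{-n}|K|^{-2}$ for all symmetric bodies with $C<\pi/2=1.570\ldots$. The constant $\sqrt2$ of Theorem \ref{zonoid} lies below this limit. Proposition \ref{cross} does not disprove \eqref{conj}, since $B(K_n)$ may be larger than $1/|I(T_{K_n})|$.

\section{Appendix}

We quoted Theorem \ref{blocki} for bounded domains and used it for a tube. Here is the standard argument that justifies this.

Let $\Omega\subset\C^n$ be a convex domain containing $0$, with $|I(\Omega)|<+\infty$. The domains $\Omega_m:=\Omega\cap\{|z|<m\}$ are bounded and convex, and $I(\Omega_m)\subset I(\Omega)$. Theorem \ref{blocki} gives $F_m\in\mathcal O(\Omega_m)$ such that
$$F_m(0)=1\qquad\text{and}\qquad\int_{\Omega_m}|F_m|^2\leq|I(\Omega)|.$$
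By the mean value inequality, the $F_m$ with $m$ large are uniformly bounded on any given compact subset of $\Omega$. A subsequence therefore converges locally uniformly to some $F\in\mathcal O(\Omega)$. Then $F(0)=1$, and Fatou's lemma gives $\int_\Omega|F|^2\leq|I(\Omega)|$.

\end{document}
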